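\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand\phi\varphi
\newcommand\eps\varepsilon
\newcommand\Ree{\operatorname{Re}}
\newcommand\Imm{\operatorname{Im}}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cW{\mathcal W}
\newcommand\aZ{\alpha_{\chi_0}}
\newcommand\aE{\alpha_{\chi_e}}
\newcommand\dd{\,\mathrm d}
\newcommand\one{\mathbf 1}

\begin{document}

\title[LSD method without zero-density estimates]{The Landau--Selberg--Delange method for products of Dirichlet $L$-functions, without zero-density estimates}
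\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singha Roy has extended the Landau--Selberg--Delange method to Dirichlet series that resemble a product of complex powers of the $L$-functions modulo $q$, with wide uniformity in $q$. His proof rests on an explicit formula and a log-free zero-density estimate. We give a short proof of the full theorem that uses neither. The product of $L$-functions is bounded by combining the fundamental lemma of the sieve with Parseval's identity and a form of the Borel--Carath\'eodory inequality. One contour then serves for every position of the exceptional zero. The same argument gives his second main theorem, on sequences with a well-behaved majorant.
\end{abstract}

\maketitle

\section{Introduction}

Many counting problems in multiplicative number theory lead to a Dirichlet series $\zeta(s)^\alpha G(s)$ in which $G$ is holomorphic a little to the left of the line $\Ree s=1$. The method of Landau, Selberg and Delange \cite{Lan,Sel,Del} converts such a factorization into an asymptotic expansion for the partial sums of the coefficients. Its standard form is \cite[Theorem II.5.2]{Ten}; see \cite{CM,GK} for some refinements.

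When the problem involves residue classes modulo $q$, the power of $\zeta(s)$ gives way to a product
\[
\cF(s)\coloneqq\prod_{\chi\bmod q}L(s,\chi)^{\alpha_\chi}.
\]
To let $q$ grow, one needs a good bound for $\cF$ to the left of $\Ree s=1$. Bounding the factors one at a time produces the exponent $\sum_\chi|\alpha_\chi|$, which can be of order $\sqrt{\phi(q)}$ even when the Dirichlet coefficients of $\cF$ are bounded. Singha Roy \cite{SR} overcame this in three stages.
\begin{enumerate}
\item[(i)] A first contour shift expresses $\cF'/\cF$ through a weighted sum over the zeros of all the $L(s,\chi)$.
\item[(ii)] The zeros are split into several ranges, and the sum is estimated with a log-free zero-density theorem (see \cite{Jut}).
\item[(iii)] Perron's formula is applied at a well-chosen half-integer, and a second shift is made to a contour that depends on the position of the exceptional zero.
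\end{enumerate}

In this paper we prove his theorem without (i) and (ii), and with a simpler form of (iii). Let $L_y(s,\chi)$ be $L(s,\chi)$ with the Euler factors at the primes $p\le y$ removed, where $y$ is about a fixed power of $q(|\Imm s|+1)$. The fundamental lemma, applied in each residue class, and Parseval's identity give
\[
\sum_{\chi\ne\chi_0}|L_y(s,\chi)-1|^2\ll1
\]
near the line $\Ree s=1$, on both sides of it. In the classical zero-free region, the inequality $\log|f|\le|f-1|$ and the Borel--Carath\'eodory argument transfer this bound to logarithms. By Cauchy--Schwarz, only the $\ell^2$-norm of $(\alpha_\chi)_\chi$ then matters, and Parseval's identity controls that too. For (iii), we keep the contour at distance about $1/\log x$ from the branch cut. It therefore never has to go around the exceptional zero.

The ingredients have a long history. Bounds for a single $L_y(s,\chi)$ via the fundamental lemma are developed by Koukoulopoulos in \cite{Kou13} and \cite[Chapter 22]{Kou19}. Sieve methods replace zero-density estimates in several proofs of Linnik's theorem, among them \cite{Ell,FI,GHS,MMT} and \cite[Chapter 27]{Kou19}. Closest to our Lemma \ref{lem:meansquare} is the work of Sachpazis \cite{Sac}, who also sifts each progression and applies Cauchy--Schwarz over the characters. Removing small Euler factors and measuring the mean square distance to $1$ goes back to Bohr and Landau \cite{BL}. From \cite{SR} we keep the parameter $\lambda_q$, the comparison of $\cF(s)$ with a value to the right of $\Ree s=1$, and the idea of averaging over $[x,x+h]$. The recent preprints \cite{OA1,OA2} announce a zero-free half-plane for Dirichlet $L$-functions and the absence of Landau--Siegel zeros. These lie much deeper than anything used here, and we do not rely on them.

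\subsection{The main results: Hypotheses and statements}
Write $s=\sigma+it$ and $\cL(t)\coloneqq\log(q(|t|+1))$. By the classical zero-free region, we may fix $c_0\in(0,1/3)$ with the following property. For every $q\ge3$, the function $\prod_\chi L(s,\chi)$ has at most one zero in
\[
\cD\coloneqq\{s:\ \sigma>1-c_0/\cL(t)\},
\]
and such a zero $\eta_e$ is real and simple, and belongs to a real nonprincipal character $\chi_e$.

Fix $\nu>0$, and let $\Omega:[0,\infty)\to[0,\infty)$ be non-decreasing. Following \cite{SR}, a sequence $\{a_n\}_n$ has \textsf{property $\mathcal P(\nu,\{\alpha_\chi\}_\chi;c_0,\Omega)$} if
\[
\sum_{n\ge1}\frac{a_n}{n^s}=\cF(s\nu)G(s)\qquad(\sigma>1/\nu),
\]
where $G$ is holomorphic on $\nu^{-1}\cD$ and $|G(s)|\le\Omega(|t|)$ there. Put
\[
\lambda_q\coloneqq1+\max_{a\bmod q}\Big|\sum_\chi\alpha_\chi\chi(a)\Big|,
\qquad
r\coloneqq\min\Big\{\frac{c_0}{2\log q},\ 1-\eta_e\Big\}.
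\]
Let $\mu_j$ be the $j$-th Taylor coefficient of $s^{-1}\cF(s\nu)G(s)(s-1/\nu)^{\aZ}$ at $s=1/\nu$. The main term and the error are
\[
P_N(x)\coloneqq\frac{x^{1/\nu}}{(\log x)^{1-\aZ}}\sum_{j=0}^N\frac{\mu_j(\log x)^{-j}}{\Gamma(\aZ-j)},
\qquad
\Delta_N(x)\coloneqq\sum_{n\le x}a_n-P_N(x).
\]

\begin{thm}\label{thm:main}
Fix $K_0>0$. Let $\{a_n\}_n$ have property $\mathcal P(\nu,\{\alpha_\chi\}_\chi;c_0,\Omega)$ with $|\aZ|,|\aE|\le K_0$, and suppose that for some $\kappa\ge2$,
\begin{equation}\label{eq:growth}
\sum_{u<n\le2u}|a_n|\le\kappa u^{1/\nu}\qquad\text{for all }u>1.
\end{equation}
Let $x\ge q\ge e^{4+5/(3\nu)}$, $h\in(0,x/2]$ and $N\in\mathbb Z_{\ge0}$. Assume one of the following.

\textup{\textbf{(1)}} We have $1-c_0/(10\lambda_q\log q)<\eta_e<1-3\nu/\log x$. Put $\gamma=1$ and $R=71/(1-\eta_e)$.

\textup{\textbf{(2)}} We have $q<x^{c_0/(80\nu\lambda_q)}$, and either $\eta_e$ does not exist or $\eta_e\le1-c_0/(10\lambda_q\log q)$. Put $\gamma=20$ and $R=2000c_0^{-1}\lambda_q\log q$.

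\textup{\textbf{(3)}} We have $q<x^{c_0/(8\nu\lambda_q)}$, and $\eta_e$ does not exist. Put $\gamma=4$ and $R=200c_0^{-1}\lambda_q\log q$.

Then, with
\begin{equation}\label{eq:T}
T\coloneqq(q\nu)^{-1/2}\exp\left(\frac12\sqrt{\log^2(q\nu)+\frac{c_0\log x}{\gamma\nu\lambda_q}}\right),
\end{equation}
we have
\begin{multline}\label{eq:main}
\Delta_N(x)\ll\sum_{x<n\le x+h}|a_n|+\kappa\,\frac{x^{1+1/\nu}\log x}{Th}
+(2\lambda_q\log q)^{\lambda_q}x^{1/\nu}\,\Omega(T)\frac{(\log(e\nu T))^{1+\lambda_q}}T\\
+(2\lambda_q\log q)^{\lambda_q}x^{1/\nu}\,\Omega(1)\frac{N!\,((1+\nu)R)^{N+K_0+1}}{(\log x)^{1-|\Ree\aZ|}\min\{x/h,(\log x)^{N+1}\}}.
\end{multline}
If $\nu T<1$, the estimate holds with the third term deleted. The implied constant depends only on $c_0$, $\nu$ and $K_0$.
\end{thm}

This is \cite[Theorem 1.1]{SR}, with two small gains. There, the last two terms carry an extra factor $(2\lambda_q\log q)^{2K_0}$ in case (1), and the third term is always present. All three cases are instances of Theorem \ref{thm:general} below, which allows any $T\ge1$.

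In the second result, a majorant takes the place of \eqref{eq:growth}.

\begin{thm}\label{thm:majorant}
Fix $K_0>0$ and $\delta_0\in(0,1]$, and let $\Omega(t)=\cM(1+t)^{1-\delta_0}$ with $\cM>0$. Let $\{a_n\}_n$ and $\{b_n\}_n$ have properties $\mathcal P(\nu,\{\alpha_\chi\}_\chi;c_0,\Omega)$ and $\mathcal P(\nu,\{\beta_\chi\}_\chi;c_0,\Omega)$ respectively. Suppose that $|a_n|\le b_n$ for all $n$, and that $|\alpha_\chi|,|\beta_\chi|\le K_0$ for $\chi=\chi_0,\chi_e$. Let $\Lambda_q$ be the larger of the values of $\lambda_q$ for the two sequences, and define $T$ by \eqref{eq:T} with $\gamma=\delta_0/2$ and with $\Lambda_q$ in place of $\lambda_q$. If $q\ge e^{4+5/(3\nu)}$, $r\log x\ge3\nu$ and $N\in\mathbb Z_{\ge0}$, then
\[
\Delta_N(x)\ll\cM x^{1/\nu}\left\{
\frac{(C\log q)^{\Lambda_q}\,N!\,(8\nu/r)^{N+1}}{(r\log q)^{|\Ree\aE|}(\log x)^{N+2-|\Ree\aZ|}}
+\frac{(C\Lambda_q\log q)^{\Lambda_q}(\log x)^{K_0/2}}{(r\log q)^{K_0}\,T^{\delta_0/4}}\right\}.
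\]
Here $C$ and the implied constant depend only on $c_0$, $\nu$, $\delta_0$ and $K_0$.
\end{thm}

This contains \cite[Theorem 1.3]{SR}. Indeed, $r\log x\ge3\nu$ throughout that theorem, $r=1-\eta_e$ in its first part, and $r\ge c_0/(10\Lambda_q\log q)$ in its second. The error terms stated there follow on using $C^{\Lambda_q}\Lambda_q^{K_0}\ll\Lambda_q^{\Lambda_q/2}$.

\subsection*{Notation and Conventions}
If $\eta_e$ does not exist, everything involving $\eta_e$ or $\chi_e$ is to be omitted. Implied constants, and the constant $C\ge1$, depend only on parameters that have been called fixed, and $C$ may change from line to line. We write $P^-(n)$ for the least prime factor of $n$, with $P^-(1)=\infty$, and put
\[
V(y)\coloneqq\prod_{p\le y}\Big(1-\frac1p\Big),\qquad
L_y(s,\chi)\coloneqq L(s,\chi)\prod_{p\le y}\Big(1-\frac{\chi(p)}{p^s}\Big).
\]
Powers of $L(s,\chi)$ are defined by the Euler product for $\sigma>1$, and by continuation in the simply connected domain $\cD\setminus(-\infty,1]$. Powers of $s-1$ take their principal values.

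\section{Key analytic inputs: Sifted $L$-functions, Parseval's identity, and the size of $\cF$}

Put $B\coloneqq\lambda_q-1$ and $\varrho(n)\coloneqq\sum_\chi\alpha_\chi\chi(n)$, so that $|\varrho(n)|\le B$. Parseval's identity on $(\mathbb Z/q\mathbb Z)^\times$ gives
\begin{equation}\label{eq:parseval}
\sum_\chi|\alpha_\chi|^2=\frac1{\phi(q)}\sum_{a\bmod q}|\varrho(a)|^2\le B^2,
\end{equation}
and the Euler product gives
\begin{equation}\label{eq:euler}
|\cF(s)|=\Big|\exp\sum_p\sum_{m\ge1}\frac{\varrho(p^m)}{mp^{ms}}\Big|\le\zeta(\sigma)^B\qquad(\sigma>1).
\end{equation}
Our aim is to carry \eqref{eq:euler} across the line $\sigma=1$. Throughout this section $q\ge e^4$, $t$ is a given real number, and
\[
\cL\coloneqq\cL(t),\qquad\delta\coloneqq\frac{c_0}{\cL}\le\frac1{12},\qquad s_0\coloneqq1+\delta+it,\qquad k_0\coloneqq\lceil e^{6\cL}\rceil,\qquad y\coloneqq k_0^2.
\]
Thus $\delta\log y\asymp1$, and $V(y)\asymp\delta$ by Mertens' theorem.

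\subsection{The mean square of the sifted $L$-functions}
We use the fundamental lemma of the sieve in the following form.

\begin{lem}\label{lem:FL}
Let $(a,q)=1$, $Y\ge q$ and $v\ge1$. For every interval $I\subset(0,\infty)$ of finite length $|I|$, we have, with absolute implied constants,
\[
\#\{n\in I:\ n\equiv a\bmod q,\ P^-(n)>Y\}=\frac{V(Y)|I|}{\phi(q)}\big(1+O(v^{-v/2})\big)+O(Y^v).
\]
\end{lem}

This is \cite[Theorem 18.11]{Kou19} for the integers $n\equiv a\bmod q$ in $I$, sifted by the primes $p\le Y$ not dividing $q$. It applies because, for $(d,q)=1$, the number of multiples of $d$ among these integers is $|I|/(qd)+O(1)$.

\begin{lem}\label{lem:meansquare}
Uniformly for $|z-s_0|\le3\delta$,
\[
\sum_{\chi\bmod q}\Big|L_y(z,\chi)-1-\one_{\chi=\chi_0}\frac{V(y)\,y^{1-z}}{z-1}\Big|^2\ll1.
\]
\end{lem}

\begin{proof}
The intervals $I_k=(k^2,(k+1)^2]$ with $k\ge k_0$ partition $(y,\infty)$. For such $k$ we have $\sqrt k\ge e^{3\cL}\ge\max\{q,|z|\}$. Define $v\ge1/4$ by $y^v=\sqrt k$. Then for $(a,q)=1$,
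\begin{equation}\label{eq:count}
\#\{n\in I_k:\ n\equiv a\bmod q,\ P^-(n)>y\}=\frac{V(y)|I_k|}{\phi(q)}+O\Big(\frac{\delta k}{\phi(q)}v^{-v/2}+\sqrt k\Big).
\end{equation}
For $v\ge1$ this is Lemma \ref{lem:FL}. For $1/4\le v<1$ it asserts only an upper bound, which follows from Lemma \ref{lem:FL} with $(\sqrt k,1)$ in place of $(Y,v)$. Since $\delta\log k\ll v$, we have $v^{-v/2}\ll k^{-5\delta}$.

Now put
\[
E_{a,k}(z)\coloneqq\sum_{\substack{n\in I_k,\ P^-(n)>y\\ n\equiv a\bmod q}}n^{-z}-\frac{V(y)}{\phi(q)}\int_{I_k}u^{-z}\dd u.
\]
On $I_k$ we have $u^{-z}=k^{-2z}(1+O(|z|/k))$. Replacing $n^{-z}$ and $u^{-z}$ by $k^{-2z}$ therefore costs $O(|z|k^{-2\Ree z})$. As $\Ree z\ge1-2\delta$ and $4\delta\le1/3$, \eqref{eq:count} gives
\[
E_{a,k}(z)\ll k^{-2+4\delta}\Big(\frac{\delta k^{1-5\delta}}{\phi(q)}+\sqrt k\Big)\le\frac{\delta}{\phi(q)}k^{-1-\delta}+k^{-7/6}.
\]
So $E_a(z)\coloneqq\sum_{k\ge k_0}E_{a,k}(z)$ converges uniformly on the disk, and
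\[
E_a(z)\ll\frac1{\phi(q)}+k_0^{-1/6}\ll\frac1{\phi(q)}.
\]
The expression inside the absolute value in the lemma equals $\sum_a\chi(a)E_a(z)$, the sum being over the reduced classes. This is clear for $\Ree z>1$, and follows on the whole disk by analytic continuation. By Parseval's identity, the sum over $\chi$ is $\phi(q)\sum_a|E_a(z)|^2\ll1$.
\end{proof}

\subsection{Passing to logarithms}
We need the Borel--Carath\'eodory inequality with an average in place of the usual maximum, so that it can be summed over $\chi$.

\begin{lem}\label{lem:BC}
If $g$ is holomorphic on the closed unit disk and $g(0)=0$, then
\[
|g(z)|\le\frac{26}{2\pi}\int_{|w|=1}|e^{g(w)}-1|\,|\mathrm dw|\qquad(|z|\le6/7).
\]
\end{lem}

\begin{proof}
Schwarz's formula writes $g(z)$ as the mean of $\frac{w+z}{w-z}\Ree g(w)$ over $|w|=1$, and the kernel has modulus at most $13$. Since $\Ree g$ has mean zero, the mean of $|\Ree g|$ is twice that of $\max\{\Ree g,0\}$. Finally, $\Ree g\le e^{\Ree g}-1\le|e^g-1|$.
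\end{proof}

\begin{prop}\label{prop:F}
If $s=\sigma+it\notin(-\infty,1]$ and $\sigma\ge1-c_0/(2\cL(t))$, then
\[
|\cF(s)|\le(C\cL(t))^B\Big(1+\frac1{\cL(t)|s-1|}\Big)^{\Ree\aZ}\Big(1+\frac1{\cL(t)|s-\eta_e|}\Big)^{-\Ree\aE},
\]
where $C$ depends only on $c_0$.
\end{prop}

\begin{proof}
By \eqref{eq:parseval}, $|\alpha_\chi|\le B$ for every $\chi$. If $\sigma\ge1+\delta$, the last two brackets lie in $[1,1+1/c_0]$, and \eqref{eq:euler} suffices. So assume that $\sigma<1+\delta$, whence $|s-s_0|\le3\delta/2$. Define entire functions
\[
f_{\chi_0}(z)=(z-1)L_y(z,\chi_0),\qquad f_{\chi_e}(z)=\frac{L_y(z,\chi_e)}{z-\eta_e},\qquad f_\chi(z)=L_y(z,\chi)\quad(\chi\ne\chi_0,\chi_e).
\]
On the disk $|z-s_0|\le7\delta/4$ we have $\Ree z\ge1-3\delta/4$ and $\cL(\Imm z)\le\cL+\log2<4\cL/3$. Hence this disk lies in $\cD$, and no $f_\chi$ vanishes on it. We claim that
\begin{equation}\label{eq:claim}
\sum_\chi\Big|\frac{f_\chi(z)}{f_\chi(s_0)}-1\Big|^2\ll1\qquad(|z-s_0|\le7\delta/4).
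\end{equation}
Chebyshev's bound gives $\sum_{p>y}p^{-1-\delta}\ll1$, so $|L_y(s_0,\chi)|\asymp1$ for every $\chi$. Lemma \ref{lem:meansquare}, applied at $z$ and at $s_0$, now disposes of the characters $\chi\ne\chi_0,\chi_e$. It also gives
\[
f_{\chi_0}(z)\ll\delta+|z-1|\ll|s_0-1|\asymp|f_{\chi_0}(s_0)|.
\]
For $\chi_e$ we need $f_{\chi_e}(z)\ll1/|s_0-\eta_e|$, and Lemma \ref{lem:meansquare} shows that $L_y(\cdot,\chi_e)\ll1$ on the disk of radius $3\delta$. If $|s_0-\eta_e|\ge2\delta$, this suffices because $|z-\eta_e|\ge|s_0-\eta_e|/8$. Otherwise $f_{\chi_e}\ll1/\delta\ll1/|s_0-\eta_e|$ on the circle of radius $3\delta$, and the maximum principle applies. This proves \eqref{eq:claim}.

Write $f_\chi(z)/f_\chi(s_0)=e^{g_\chi(z)}$ on $|z-s_0|\le7\delta/4$, with $g_\chi$ holomorphic and $g_\chi(s_0)=0$. Apply Lemma \ref{lem:BC} on this disk and sum over $\chi$. By Cauchy--Schwarz, \eqref{eq:parseval} and \eqref{eq:claim},
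\[
\sum_\chi|\alpha_\chi g_\chi(s)|\le26\max_{|z-s_0|=7\delta/4}\ \sum_\chi|\alpha_\chi|\Big|\frac{f_\chi(z)}{f_\chi(s_0)}-1\Big|\ll B.
\]
Continuing logarithms along the horizontal segment from $s_0$ to $s$, we have
\[
\log\frac{\cF(s)}{\cF(s_0)}=\aZ\log\frac{s_0-1}{s-1}-\aE\log\frac{s_0-\eta_e}{s-\eta_e}+\sum_\chi\alpha_\chi g_\chi(s)+\sum_{\substack{p\le y\\ m\ge1}}\varrho(p^m)\frac{p^{-ms}-p^{-ms_0}}m.
\]
Since $y^\delta\ll1$, the last sum is $\ll B\delta\sum_{p\le y}(\log p)/p\ll B$. For $\theta\in\{1,\eta_e\}$, the argument of $z-\theta$ changes by less than $\pi$ along the segment. Also $|s_0-\theta|\asymp|s-\theta|+\delta$, because $|s_0-\theta|\ge\delta$ and $|s-s_0|\le2\delta$. Thus
\[
\log\frac{s_0-\theta}{s-\theta}=\log\Big(1+\frac1{\cL|s-\theta|}\Big)+O(1).
\]
The proposition follows on taking real parts, as $|\cF(s_0)|\le(2/\delta)^B$ by \eqref{eq:euler}.
\end{proof}

\section{One contour under an average growth condition: Proof of Theorem \ref{thm:main}}\label{sec:main}

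From now on we write
\[
X\coloneqq x^{1/\nu},\qquad\ell\coloneqq\log X,\qquad
\cE\coloneqq\frac{\Omega(1)\,(C\log q)^B\,X}{(r\log q)^{|\Ree\aE|}(\log x)^{1-|\Ree\aZ|}}.
\]
We shall prove the following, and then choose $T$.

\begin{thm}\label{thm:general}
Let $\{a_n\}_n$ be as in Theorem \ref{thm:main}. Suppose that $q\ge e^{4+5/(3\nu)}$ and $r\log x\ge3\nu$. Then uniformly in $T\ge1$, $h\in(0,x/2]$ and $N\in\mathbb Z_{\ge0}$,
\begin{multline}\label{eq:general}
\Delta_N(x)\ll\sum_{x<n\le x+h}|a_n|+\kappa\,\frac{xX\log x}{Th}\\
+\Omega(T)(C\cL(\nu T))^BX\log(2T)\Big\{\frac1T+e^{-c_0\ell/(3\cL(\nu T))}\Big\}
+\cE\Big\{\frac hx+N!\Big(\frac8{r\ell}\Big)^{N+1}\Big\}.
\end{multline}
\end{thm}

Put $\eps\coloneqq1/\ell$. The hypotheses on $q$ and $x$ give
\begin{equation}\label{eq:sizes}
3\eps\le r\le\frac{c_0}{2\log q}\le\min\Big\{\frac1{24},\frac\nu{10}\Big\}.
\end{equation}
We work with $A(s)\coloneqq\cF(s)G(s/\nu)$, which is holomorphic on $\cD\setminus(-\infty,1]$ and equals $\sum_na_nn^{-s/\nu}$ for $\sigma>1$. Let $\sigma_0(t)\coloneqq1-c_0/(2\cL(t))$. For $|t|\le1$ we have $\log q\le\cL(t)\le2\log q$, and so $\sigma_0(t)\le1-r/2$.

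\subsection{The main term}
Let $\cW$ be the positively oriented boundary of the half-strip $\{\sigma\le1+\eps,\ |t|\le\eps\}$, and let $\cW_0$ be its part with $\sigma\ge\sigma_0(\eps)$. Define
\[
J(u)\coloneqq\frac1{2\pi i}\int_{\cW_0}A(s)\,u^{s/\nu}\,\frac{\mathrm ds}s.
\]
The next lemma does not use \eqref{eq:growth}.

\begin{lem}\label{lem:hankel}
For $x/2\le u\le2x$ and $N\in\mathbb Z_{\ge0}$,
\[
J(u)-J(x)\ll\cE\,\frac{|u-x|}x
\qquad\text{and}\qquad
J(x)-P_N(x)\ll\cE\,N!\Big(\frac8{r\ell}\Big)^{N+1}.
\]
\end{lem}

\begin{proof}
Write $\alpha=\aZ$. The disk $|s-1|<r$ lies in $\cD$ and omits $\eta_e$, so $\cH(s)\coloneqq A(s)(s-1)^\alpha/s$ extends holomorphically to it. Its Taylor coefficients at $1$ are $m_j=\nu^{\alpha-1-j}\mu_j$.

Both on $\cW_0$ and on the disk $|s-1|\le r/2$, we have $|t|\le\min\{1,\nu\}$, $\sigma\ge\sigma_0(t)$ and $|s-1|\ll1/\log q$. Since $r\log q<1$, Proposition \ref{prop:F} (with continuity on the cut) gives, on both sets,
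\[
\cH(s)\ll U\Big(1+\frac r{|s-\eta_e|}\Big)^{K_0},\qquad\text{where}\quad
U\coloneqq\frac{\Omega(1)(C\log q)^B}{(\log q)^{\Ree\alpha}(r\log q)^{|\Ree\aE|}}.
\]
On the disk, $|s-\eta_e|\ge r/2$, so Cauchy's inequality gives $m_j\ll U(2/r)^j$. On $\cW$, put $w=(s-1)\ell$, so that $|w|\ge1$. There $|s-\eta_e|\ge\eps$ and $r\le|s-\eta_e|+|s-1|$, whence $r/|s-\eta_e|\le1+|w|$. Thus $\cH(s)\ll U|w|^{K_0}$ on $\cW_0$.

On the two rays of $\cW$ we have $w=1-v\pm i$ with $v\ge0$, so $|w|\le v+2$; on the vertical side $|w|\le2$. Hence, uniformly for $n\ge0$,
\begin{equation}\label{eq:moment}
\begin{split}
\int_{\cW}U|w|^{n+K_0}\,\big|(s-1)^{-\alpha}X^s\dd s\big|
&\ll UX\ell^{\Ree\alpha-1}\int_0^\infty(v+2)^{n+2K_0}e^{-v}\dd v\\
&\ll\cE\,\Gamma(n+2K_0+1).
\end{split}
\end{equation}
The last step uses $1\le\ell/\log q\ll\log x$. Since $u^{s/\nu}-X^s\ll|X^s|\,|u-x|/x$ on $\cW_0$, the case $n=0$ gives the first assertion.

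For the second, Hankel's formula gives
\[
\frac1{2\pi i}\int_{\cW}(s-1)^{j-\alpha}X^s\dd s=\frac{X\ell^{\alpha-j-1}}{\Gamma(\alpha-j)}.
\]
Let $\cH^*$ equal $\cH$ on $\cW_0$ and $0$ on the rest of $\cW$. As $\nu\ell=\log x$, we obtain
\[
J(x)-P_N(x)=\frac1{2\pi i}\int_{\cW}\Big(\cH^*(s)-\sum_{j=0}^Nm_j(s-1)^j\Big)(s-1)^{-\alpha}X^s\dd s.
\]
Put $\xi=4|s-1|/r=4|w|/(r\ell)$, so that $m_j(s-1)^j\ll U(\xi/2)^j$. The large bracket is $\ll U|w|^{K_0}\xi^{N+1}$ on all of $\cW$. Indeed, if $\xi\le1$, then $s\in\cW_0$ and the bracket is the tail of the Taylor series; if $\xi>1$, we bound each of its terms separately. Now apply \eqref{eq:moment} with $n=N+1$, and note that $\Gamma(N+2K_0+2)\ll2^NN!$.
\end{proof}

\subsection{The contour shift: Proof of Theorem \ref{thm:general}}\label{subsec:shift}
Let $S_a(u)\coloneqq\sum_{n\le u}a_n$. For an interval $I\subset[x/2,2x]$ of length $h$, write $\langle f\rangle_I\coloneqq h^{-1}\int_If(u)\dd u$. Estimating trivially, or integrating, we get
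\begin{equation}\label{eq:kernel}
\Psi_I(s)\coloneqq\langle u^{s/\nu}\rangle_I\ll X^\sigma\min\Big\{1,\frac x{h|s|}\Big\}\qquad(1/2\le\sigma\le2).
\end{equation}
The integrated form of Perron's formula is the absolutely convergent identity
\begin{equation}\label{eq:perron}
\langle\one_{n\le u}\rangle_I=\frac1{2\pi i}\int_{1+\eps-i\infty}^{1+\eps+i\infty}n^{-s/\nu}\,\Psi_I(s)\,\frac{\mathrm ds}s.
\end{equation}

Take $I=[x,x+h]$, so that $|S_a(x)-\langle S_a\rangle_I|\le\sum_{x<n\le x+h}|a_n|$. We multiply \eqref{eq:perron} by $a_n$, sum over $n$, and discard the range $|t|>\nu T$. By \eqref{eq:growth}, which extends to $u=1$ on letting $u\to1^+$,
\[
\sum_{n\ge2}|a_n|n^{-(1+\eps)/\nu}\le\kappa\sum_{m\ge0}2^{-m/\log x}\ll\kappa\log x.
\]
So by \eqref{eq:kernel}, the terms $n\ge2$ lose $O(\kappa xX(\log x)/(Th))$ in total. For $n=1$, integration by parts shows that the integral of $u^{s/\nu}/s$ over any segment of the discarded range is $O(X/T)$, uniformly for $u\in I$. Also $|a_1|=\lim_{\sigma\to\infty}|A(\sigma)|\le\Omega(0)$. Therefore
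\begin{equation}\label{eq:truncated}
\langle S_a\rangle_I=\frac1{2\pi i}\int_{1+\eps-i\nu T}^{1+\eps+i\nu T}A(s)\Psi_I(s)\,\frac{\mathrm ds}s+O\Big(\kappa\,\frac{xX\log x}{Th}+\frac{\Omega(0)X}T\Big).
\end{equation}

Apply Cauchy's theorem to the two regions given by $\sigma_0(t)\le\sigma\le1+\eps$ and $\eps\le\pm t\le\nu T$. They lie in $\cD$ and do not meet the real axis. The path in \eqref{eq:truncated} is thereby replaced by $\cW_0$, two horizontal segments at heights $\pm\nu T$, and two arcs of the curve $\sigma=\sigma_0(t)$.

\textbf{Contribution of $\cW_0$.} This is $\langle J\rangle_I$. By Lemma \ref{lem:hankel}, it equals $P_N(x)$ up to an error bounded by the last term of \eqref{eq:general}.

\textbf{Contribution of the segments.} Here $|t|\ge\nu$, so Proposition \ref{prop:F} gives $\cF(s)\ll(C\cL(\nu T))^B$. The contribution is $\ll\Omega(T)(C\cL(\nu T))^BX/T$.

\textbf{Contribution of the arcs.} For $s=\sigma_0(t)+it$ with $|t|\ge\eps$, Proposition \ref{prop:F} gives
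\begin{equation}\label{eq:arc}
|\cF(s)|X^\sigma\le(C\cL(t))^B\Big(1+\frac\ell{\cL(t)}\Big)^{2K_0}Xe^{-c_0\ell/(2\cL(t))}\ll(C\cL(t))^BXe^{-c_0\ell/(3\cL(t))}.
\end{equation}
The last expression increases with $|t|$, and $\int|\mathrm ds/s|\ll\log(2T)$ along the arcs. So they too are absorbed by the third term of \eqref{eq:general}. \qed

\subsection{Choosing $T$: Completion of the proof of Theorem \ref{thm:main}}
In the three cases we have, respectively,
\[
r=1-\eta_e,\qquad r\ge\frac{c_0}{10\lambda_q\log q},\qquad r=\frac{c_0}{2\log q}.
\]
In each of them it follows that $r\log x\ge3\nu$ and $R\ge\max\{8/r,\lambda_q\log q\}$. So Theorem \ref{thm:general} applies. Since $C^B\ll\lambda_q^B$, $(r\log q)^{-|\Ree\aE|}\le R^{K_0}$ and $8/(r\ell)\le\nu R/\log x$, the last term of \eqref{eq:general} is $\ll$ the last term of \eqref{eq:main}. It remains to treat the third term. The number $T$ in \eqref{eq:T} exceeds $1$ and satisfies
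\begin{equation}\label{eq:Trel}
\log T\cdot\log(q\nu T)=\frac{c_0\ell}{4\gamma\lambda_q}.
\end{equation}

Suppose that $\nu T\ge1$. Then
\[
\cL(\nu T)\le\log(2q\nu T)\le\tfrac43\log(q\nu T)\le\tfrac43\log q\cdot\log(e\nu T).
\]
The middle bound and \eqref{eq:Trel} give $e^{-c_0\ell/(3\cL(\nu T))}\le1/T$. Also $\log(2T)\ll\log(e\nu T)$. Thus the third term of \eqref{eq:general} is $\ll\Omega(T)(C\log q)^B(\log(e\nu T))^{\lambda_q}X/T$, and \eqref{eq:main} follows.

Suppose instead that $\nu T<1$. Then $T\asymp1$, and \eqref{eq:Trel} gives $\log x\le C_1\lambda_q\log q\le C_1R$ for some $C_1=C_1(c_0,\nu)$. Apply Theorem \ref{thm:general} with $1$ in place of $T$. This changes the second term by a bounded factor, and makes the third $\ll\Omega(1)(C\log q)^BX$. The last term of \eqref{eq:main} absorbs this, since it is at least
\[
\Omega(1)X\,\frac{(2\lambda_q\log q)^{\lambda_q}}{\log x}\cdot\frac{N!}{C_1^{N+1}}\gg\Omega(1)X(2\lambda_q\log q)^B.
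\]
Here we used $C_1^N/N!\le e^{C_1}$. \qed

\section{The same contour with a majorant: Proof of Theorem \ref{thm:majorant}}

We keep the notation of Section \ref{sec:main}. Let $I\subset[x/2,2x]$ be an interval of length $h\le x/2$. As $|a_n|\le b_n$, the series for $A(s)$ converges absolutely for $\sigma>1$, and we may sum \eqref{eq:perron} against $a_n$ without truncation. Shift the contour as in \S\ref{subsec:shift} and let the height tend to infinity. The horizontal integrals tend to zero by \eqref{eq:kernel} and Proposition \ref{prop:F}. So \eqref{eq:kernel} and \eqref{eq:arc} give
\[
\langle S_a\rangle_I-\langle J\rangle_I\ll\frac{\cM xX}h\int_0^\infty\frac{(C\cL(t))^{\Lambda_q}\,e^{-c_0\ell/(3\cL(t))}}{(1+t)^{1+\delta_0}}\dd t.
\]
We have $(1+t)^{-\delta_0/2}e^{-c_0\ell/(3\cL(t))}\ll T^{-\delta_0/2}$ for all $t\ge0$. If $1+t\ge\nu T$, the first factor suffices. Otherwise the second does, because $\cL(t)\le\log(q\nu T)=c_0\ell/(2\delta_0\Lambda_q\log T)$. Moreover,
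\[
\int_0^\infty\frac{\cL(t)^{\Lambda_q}\dd t}{(1+t)^{1+\delta_0/2}}\le(\log q)^{\Lambda_q}\int_0^\infty(1+v)^{\Lambda_q}e^{-\delta_0v/2}\dd v\ll(C\Lambda_q\log q)^{\Lambda_q}.
\]
Combining these bounds with the first assertion of Lemma \ref{lem:hankel}, we find that
\begin{equation}\label{eq:average}
\langle S_a\rangle_I-J(x)\ll Z\coloneqq\frac{\cM(C\Lambda_q\log q)^{\Lambda_q}X}{(r\log q)^{K_0}}\Big\{\frac x{hT^{\delta_0/2}}+\frac hx(\log x)^{K_0}\Big\}.
\end{equation}
The same estimate holds for $S_b(u)\coloneqq\sum_{n\le u}b_n$, with its own value of $J(x)$.

We remove the average by monotonicity, as in the proof of \cite[Theorem II.5.2]{Ten}. Since $S_b$ is non-decreasing, and the main term in \eqref{eq:average} does not depend on $I$,
\[
\big|S_a(x)-\langle S_a\rangle_{[x,x+h]}\big|\le S_b(x+h)-S_b(x)\le\langle S_b\rangle_{[x+h,x+2h]}-\langle S_b\rangle_{[x-h,x]}\ll Z.
\]
Hence $S_a(x)=J(x)+O(Z)$. Choose $h=\frac12xT^{-\delta_0/4}(\log x)^{-K_0/2}$, which is at most $x/2$ because $\log x\ge30$ by \eqref{eq:sizes}. The second assertion of Lemma \ref{lem:hankel} completes the proof. \qed

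\end{document}
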